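\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ind}{\mathbf{1}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{A sharp criterion and a rate for superlinear spread\\ of the stochastic combustion growth process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the stochastic combustion growth process, or continuous-time frog model, the sites of $\Z^d$ carry independent numbers of sleeping particles with law $\mu$. The particles at the origin are awake, and every awake particle performs a simple random walk and wakes the particles it meets. We prove that in every dimension the spread is linear if and only if
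$\sum_n n^{(d-1)/(d+1)}\mu([e^n,\infty))^{2/(d+1)}<\infty$.
When the series diverges, the speed tends to infinity in all directions. This decides all the cases left open by Bezborodov and Krueger. Under an additional upper bound on the tail of $\mu$ we also determine the logarithm of the speed at time $t$ up to constant factors. Both bounds are proved by induction over scales.
\end{abstract}

\section{Introduction}

Fix a dimension $d\ge1$ and a probability measure $\mu$ on $\Z_+=\{0,1,2,\dots\}$ with $\mu(0)<1$. Put $\eta(x)$ particles at each $x\in\Z^d$, the numbers $\eta(x)$ being independent with law $\mu$. If the origin is empty, put one particle there. Initially only the particles at the origin are active. Active particles move as independent continuous-time simple random walks with jump rate one. Every other particle waits until an active particle reaches its site, and is active from then on. We write $\A_t$ for the set of sites reached by time $t$, and $B(r)=\{x\in\Z^d:|x|\le r\}$ for the Euclidean ball. The following terminology is that of Bezborodov and Krueger \cite{BK24}.

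\begin{defi}
The spread is \emph{linear} if, for some constant $C$, a.s.\ $\A_t\subset B(Ct)$ for all large $t$. It is \emph{superlinear} if, for every $C$, a.s.\ this inclusion fails at arbitrarily large times.
\end{defi}

Our results are stated in terms of the functions
\begin{equation}\label{defs}
F(h)=\mu\big([e^h,\infty)\big),\qquad
\Phi(t)=\int_1^t\big[h^dF(h)\big]^{\frac2{d+1}}\frac{dh}{h},\qquad
\Psi(t)=\big(1+\Phi(t)\big)^{\frac{d+1}{3d+1}}.
\end{equation}
Since $F$ is monotone, $\Phi(\infty)$ is finite exactly when the series
\begin{equation}\label{series}
\sum_{n\in\N}n^{\frac{d-1}{d+1}}\Big[\mu\big([e^n,\infty)\big)\Big]^{\frac2{d+1}}
\end{equation}
converges.

\begin{thm}\label{main}
Let $d\ge1$.
\begin{itemize}
\item[(i)] If \eqref{series} converges, the spread is linear.
\item[(ii)] If \eqref{series} diverges, the spread is superlinear. In fact, a.s.\ for every $A>0$ we have $B(At)\subset\A_t$ for all large $t$.
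\item[(iii)] Suppose that \eqref{series} diverges and that
\begin{equation}\label{reg}
h^dF(h)=o\big(\Psi(h)^d\big),\qquad h\to\infty.
\end{equation}
Then there are constants $0<c<C<\infty$ such that a.s.
\[
B\big(te^{c\Psi(t)}\big)\subset\A_t\subset B\big(te^{C\Psi(t)}\big)\qquad\text{for all large }t.
\]
\end{itemize}
\end{thm}

Items (i) and (ii) together classify every $\mu$. Item (iii) applies, for instance, whenever \eqref{series} diverges and $F(h)=O(h^{-d})$. If $F(h)\asymp h^{-d}$, it says that the logarithm of the speed at time $t$ is of order $(\ln t)^{(d+1)/(3d+1)}$. Further examples are given in Proposition~\ref{example}.

The process was introduced by Ram\'irez and Sidoravicius \cite{RS04}, who proved a shape theorem for $\mu=\delta_1$. The discrete-time shape theorems are due to Alves, Machado, Popov and Ravishankar \cite{AMP02,AMPR01}. In continuous time, heavy tails of $\mu$ can make $\A_t$ infinite at a finite time \cite{BDK21}, and sufficient conditions for and against such an explosion are given in \cite{BDK22}.

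The closest earlier result is \cite[Theorem 1.2]{BK24}. It gives linear spread when
\begin{equation}\label{old1}
\sum_{n}F(n)^{1/d}<\infty,
\end{equation}
and superlinear spread when
\begin{equation}\label{old2}
\sum_{m}\prod_{n=1}^m\mu\big([0,A^n]\big)<\infty\ \text{ for every }A>1,
\qquad\text{or}\qquad
\sum_nF(n\ln^2n)=\infty.
\end{equation}
The conditions \eqref{old2} come from one-dimensional arguments, and each requires $\sum_k\mu(k)\ln k=\infty$. Remark 5.1 of \cite{BK24} asks whether this divergence alone makes the spread superlinear when $d=1$, and whether less suffices when $d\ge2$. Item (ii) answers both questions affirmatively. For $d=1$, the spread is linear if and only if $\sum_k\mu(k)\ln k<\infty$. For $d\ge2$, it can be superlinear even when $\sum_k\mu(k)\ln^dk<\infty$.

Condition \eqref{old1} is Martin's condition \cite{Mar02} for linear growth of the greedy lattice animals of \cite{CGGK93}. It enters through a comparison of the kind introduced by Gou\'er\'e and Marchand \cite{GM08}; see also \cite{GT17}. Ganguly, Ginsburg and Nam \cite{GGN24} showed that a finite second moment does not guarantee linear growth in planar last passage percolation. Very recently Baslingker, Spivak and Vir\'ag \cite{BSV26a,BSV26b} found the exact criterion for last passage percolation and for greedy lattice animals. Their integral, written for the weights $\ln^+\eta(x)$, converges exactly when $\Phi(\infty)<\infty$. The form of the criterion is therefore theirs.

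Accordingly, we claim no novelty for item (i). For $d=1$ it is in \cite{BK24}, and for $d\ge2$ it is what the argument of \cite[Section 6]{BK24} gives when Martin's theorem is replaced by \cite[Theorem 1]{BSV26b}. Here it is a by-product of the proof of (iii). Items (ii) and (iii) are, to our knowledge, new in every dimension. They do not follow from the comparison with lattice animals, which bounds the spread only from above. The weights along an animal add up, whereas the time saved by overlapping shortcuts does not, and successive scales turn out to act multiplicatively on the speed.

Section~\ref{sec2} splits Theorem~\ref{main} into an upper and a lower bound, outlines their proofs, and fixes notation. An auxiliary first passage percolation model is studied in Section~\ref{sec3}. The two bounds are proved in Sections~\ref{sec4} and~\ref{sec5}. Section~\ref{sec6} compares \eqref{series} with \eqref{old1} and \eqref{old2} and contains the examples.

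\section{Further discussion and ideas of the proofs}\label{sec2}

We prove the following two statements.

\begin{thm}\label{upper}
Assume \eqref{reg}. There is a constant $C$ such that a.s.\ $\A_t\subset B(te^{C\Psi(t)})$ for all large $t$.
\end{thm}

\begin{thm}\label{lower}
Assume $\Phi(\infty)=\infty$. Then a.s.\ for every $A>0$ we have $B(At)\subset\A_t$ for all large $t$. If \eqref{reg} holds as well, there is a constant $c>0$ such that a.s.\ $B(te^{c\Psi(t)})\subset\A_t$ for all large $t$.
\end{thm}

If $\Phi(\infty)<\infty$, then $\Psi$ is bounded, and $h^dF(h)\to0$ by \eqref{fPhi} below, so that \eqref{reg} holds. Theorem~\ref{upper} thus contains item (i) of Theorem~\ref{main}. Items (ii) and (iii) are immediate from the two theorems.

\subsection{Brief outlines of the proofs}

Put
\[
\alpha=\frac2{d+1},\qquad \theta=\frac1{1+d\alpha}=\frac{d+1}{3d+1},\qquad f(h)=\big[h^dF(h)\big]^\alpha .
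\]
The following heuristic explains the exponents. Suppose that the sites with fewer than $e^h$ particles already produce a speed $e^s$. A site with $e^h$ particles beats this speed over a distance $r\approx h/s$. On a trip of length $L$ it pays to visit such a site if it lies within distance about $\sqrt{rL}$ of the straight route. One is available when $L(rL)^{(d-1)/2}F(h)\approx1$, so the fraction of time saved is $r/L\approx s^{-d\alpha}f(h)$. This suggests the equation $h\,ds/dh\approx s^{-d\alpha}f(h)$, whose solution is of order $\Psi(h)$.

\emph{The proof of Theorem~\ref{upper}.} We bound the travel times from below by those of a long-range first passage percolation model. For truncations of this model we prove an exponential moment bound between dyadic cubes, with the same constant at all scales. The truncation is then removed by showing that few dyadic annuli around the origin can be crossed unusually fast.

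\emph{The proof of Theorem~\ref{lower}.} We split the initial configuration into independent layers and make the detours described above, one layer at a time. The induction is run on $L^{2d}$ norms, so no independence between different parts of a route is needed. A maximal inequality then gives an almost sure bound in all directions at once. Multiscale constructions of paths through heavy sites are used for last passage percolation in \cite{GGN24}; see also \cite{BSV26a}.

\subsection{Notation and conventions}

Let $S^{(x,j)}$, $x\in\Z^d$, $j\in\N$, be independent rate one simple random walks started at $0$, independent of $\eta$. Once activated, the $j$-th particle of $x$ follows $x+S^{(x,j)}$. The time of the $n$-th jump of $S^{(x,j)}$ is $\tau_n^{(x,j)}$.

A \emph{chain} from $x_0$ to $x_n$ is a sequence $\pi=(x_0,\dots,x_n)$, $n\ge0$, of distinct sites, not necessarily neighbours. Its \emph{sources} are $x_0,\dots,x_{n-1}$ and its \emph{span} is $|x_n-x_0|$. Set
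\[
\chi(x,y)=\inf\{t\ge0: x+S^{(x,j)}_t=y\text{ for some }j\le\eta(x)\},\qquad
T(x,y)=\inf_\pi\sum_{i<n}\chi(x_i,x_{i+1}),
\]
where $\pi$ runs over the chains from $x$ to $y$. The function $T$ satisfies the triangle inequality and is non-increasing in $\eta$. The activation time $\sigma_x$ is the value of $T(0,x)$ when $\eta(0)$ is replaced by $\eta(0)\vee1$, and $\A_t=\{x:\sigma_x\le t\}$. This is the usual construction, and it also defines $\A_t$ after a possible explosion.

The letters $c,C$ denote positive finite constants which may change from line to line. They may depend on $d$ and $\mu$ unless stated otherwise. We write $\|\cdot\|_q$ for the norm in $L^q(\P)$, and $g_1\asymp g_2$ if $cg_2\le g_1\le Cg_2$ for large arguments.

Since $F$ is non-increasing,
\begin{equation}\label{fPhi}
f(h)\le C\big(\Phi(h)-\Phi(h/2)\big)\quad(h\ge2),\qquad
\Phi(64h)-\Phi(h)\le Cf(h)\quad(h\ge1).
\end{equation}
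The function $\Psi\ge1$ is locally Lipschitz, and $h\Psi'(h)=\theta f(h)\Psi(h)^{-d\alpha}$ almost everywhere. Hence under \eqref{reg} there is a bounded function $\omega$ with $\omega(h)\to0$ as $h\to\infty$ such that
\begin{equation}\label{slow}
\Psi(uh)\le\Psi(h)+\omega(h)\ln u,\qquad u,h\ge1.
\end{equation}
In particular, \eqref{reg} implies $\Psi(h)=o(\ln h)$.

\section{An auxiliary first passage percolation model: properties}\label{sec3}

In this section all constants depend on $d$ only. For $h\ge0$ and $D>0$ let $\varphi(h,D)=De^{-h/D}$. This function decreases in $h$ and increases in $D$, and
\begin{equation}\label{phi}
\varphi(rs,D)\ge e^{-s}D\qquad\text{if }D\ge r>0,\ s\ge0.
\end{equation}
Define the i.i.d.\ random variables
\[
H_x=0\vee\sup\Big\{n\ln\frac{n}{e^2\tau_n^{(x,j)}}:\ n\in\N,\ j\le\eta(x)\vee1\Big\},\qquad x\in\Z^d,
\]
and let $G(h)=\P\{H_0>h\}$. Note that $G(h)>0$ for all $h$. The \emph{cost} of a chain $(x_0,\dots,x_n)$ is $\sum_{i<n}\varphi(H_{x_i},|x_{i+1}-x_i|)$.

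\begin{lem}\label{compare}
For $h>0$ we have $G(h)\le F(h/2)+e^{-h/2}$. For every $x$, the infimum of the costs of the chains from $0$ to $x$ is at most $e^2\sigma_x$.
\end{lem}

\begin{proof}
For a single walk $\P\{\tau_n<u\}\le u^n/n!\le(eu/n)^n$, and therefore
\[
\P\{\tau_n<ne^{-2-h/n}\text{ for some }n\}\le\sum_{n\ge1}e^{-n-h}\le e^{-h}.
\]
A union bound over at most $e^{h/2}$ walks on the event $\{\eta(0)<e^{h/2}\}$ gives the first claim. Next, $\tau_n^{(x,j)}\ge e^{-2}\varphi(H_x,n)$ for all $n$ and all $j\le\eta(x)\vee1$. A particle needs at least $|y-x|$ jumps to get from $x$ to $y\ne x$, so it needs time at least $e^{-2}\varphi(H_x,|y-x|)$. The second claim follows.
\end{proof}

Given a non-decreasing sequence $(s_k)_{k\ge0}$ with $s_0\ge1$, put
\begin{equation}\label{scales}
h_k=2^ks_k,\qquad q_k=2^{dk}G(h_k),\qquad \beta_k=3\cdot2^{-k}e^{s_k}.
\end{equation}
The \emph{$k$-cost} $w_k(\pi)$ of a chain is its cost with each $H_x$ replaced by $H_x\wedge h_k$. For $Q,Q'\subset\Z^d$ let $U_k(Q,Q')$ be the infimum of $w_k$ over the chains from a site of $Q$ to a site of $Q'$. For $a\in\Z^d$ let $Q_k(a)=2^ka+\{0,\dots,2^k-1\}^d$.

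\begin{prop}\label{expmoment}
There are constants $K,M\ge1$, depending only on $d$, with the following property. If
\begin{equation}\label{adm1}
Kq_k^\alpha\le s_{k+1}-s_k\le\tfrac14\qquad\text{for all }k\ge0,
\end{equation}
then for all $k\ge0$ and $a,b\in\Z^d$
\begin{equation}\label{IH1}
\E\exp\big\{-\beta_kU_k(Q_k(a),Q_k(b))\big\}\le Me^{-|a-b|}.
\end{equation}
\end{prop}

We need two lemmas. The first is a form of the van den Berg--Kesten inequality \cite{vdBK85}, with the usual proof.

\begin{lem}\label{BK}
Let $\beta>0$ and $Q_i,Q_i'\subset\Z^d$, $0\le i\le m$. Then
\[
\E\sup\exp\Big\{-\beta\sum_{i=0}^mw_k(\pi_i)\Big\}\le\prod_{i=0}^m\E\exp\{-\beta U_k(Q_i,Q_i')\},
\]
where the supremum is over families of pairwise disjoint chains $\pi_i$ from $Q_i$ to $Q_i'$, and an empty supremum is $0$.
\end{lem}

\begin{proof}
By monotone convergence we may restrict the chains to a finite box. Let $H^0,\dots,H^m$ be independent copies of the field $H$. For a subset $I$ of the box, let $Y_I$ be the supremum above when $w_k(\pi_i)$ is computed from $H^i$ on $I$ and from $H$ off $I$.

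Fix $x\notin I$ and condition on all variables at the other sites. In each family at most one chain contains $x$. Hence $Y_I=\max_i\psi_i(H_x)$ and $Y_{I\cup\{x\}}=\max_i\psi_i(H^i_x)$, where the non-decreasing function $\psi_i$ is the supremum over the families in which no chain other than $\pi_i$ contains $x$. For each $u$ the events $\{\psi_i(H_x)>u\}$ are nested, so conditionally
\[
\P\{Y_I>u\}=\max_i\P\{\psi_i(H_x)>u\}\le\P\{Y_{I\cup\{x\}}>u\}.
\]
Thus $\E Y_I$ increases with $I$. When $I$ is the whole box, we drop the disjointness requirement and use independence.
\end{proof}

The second lemma is a lattice version of the kernel estimate in the proof of \cite[Lemma 1]{BSV26b}. The tilting by a linear function used below, and the passage between scales by Jensen's inequality, also appear in that paper, for sums of weights.

\begin{lem}\label{kernel}
Let $0<\varepsilon\le1/4$, let $v$ be a unit vector, and let $g(z)=\exp\{-|z|+(1-\varepsilon)v\cdot z\}$. Then $\sum_{z\in\Z^d}g(z)\le C\varepsilon^{-1/\alpha}$.
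\end{lem}

\begin{proof}
Since $\ln g$ is $2$-Lipschitz, the sum is at most a constant times
\[
\int_{\R^d}g=(d-1)!\int_{S^{d-1}}\big(1-(1-\varepsilon)v\cdot\zeta\big)^{-d}\,d\zeta .
\]
For $d=1$ this is at most $2/\varepsilon$. For $d\ge2$ it is at most $C\int_0^\infty\phi^{d-2}(\varepsilon+\phi^2)^{-d}d\phi=C\varepsilon^{-(d+1)/2}$, because $1-(1-\varepsilon)\cos\phi\ge c(\varepsilon+\phi^2)$ for every angle $\phi$ between two unit vectors.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{expmoment}]
Let $M=(2\cdot4^de^{\sqrt d})^2$. The constant $K$ is chosen below. By \eqref{phi} with $r=1$, the $0$-cost of a chain is at least $e^{-s_0}$ times its span. This gives \eqref{IH1} for $k=0$. Assume \eqref{IH1} for some $k$, and put $\varepsilon=1-e^{s_k-s_{k+1}}$. By \eqref{adm1}, $Kq_k^\alpha/2\le\varepsilon\le1/4$.

\emph{Step 1: raising the truncation level.} Let $\pi$ be a chain from $Q_k(a)$ to $Q_k(b)$. Let $z_1,\dots,z_m$, $m\ge0$, be its sources with $H_{z_i}>h_k$, in their order along $\pi$, and let $y_i$ be the site following $z_i$. Define $a_i,b_i$ by $z_i\in Q_k(a_i)$ and $y_i\in Q_k(b_i)$, and set $a_0=b_0=a$, $a_{m+1}=b$.

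Deleting the steps $z_i\to y_i$ leaves pairwise disjoint chains $\pi_i$ from $Q_k(b_i)$ to $Q_k(a_{i+1})$, $0\le i\le m$. None of them has any $z_j$ as a source, and $w_{k+1}(\pi_i)=w_k(\pi_i)$. The deleted steps have $(k+1)$-cost at least $\varphi(h_{k+1},|y_i-z_i|)$. By \eqref{phi} and $3e^{-1/4}>2$,
\[
\beta_k\varphi(h_{k+1},|y_i-z_i|)\ge2\big(2^{-k}|y_i-z_i|-2\big)\ge2|a_i-b_i|-2\sqrt d-4.
\]
Consequently
\[
e^{-\beta_kU_{k+1}(Q_k(a),Q_k(b))}\le
\sum_{m\ge0}\ \sum_{\substack{a_1,\dots,a_m\\ b_1,\dots,b_m}}\ \sum_{\substack{z_i\in Q_k(a_i)\\ \text{distinct}}}
Y\prod_{i=1}^m\Big(Ce^{-2|a_i-b_i|}\ind\{H_{z_i}>h_k\}\Big).
\]
Here $Y$ is the supremum of $\exp\{-\beta_k\sum_iw_k(\pi_i)\}$ over pairwise disjoint chains $\pi_i$ from $Q_k(b_i)$ to $Q_k(a_{i+1})$ which have no $z_j$ as a source.

The variable $Y$ is independent of $(H_{z_1},\dots,H_{z_m})$. By Lemma~\ref{BK} and \eqref{IH1}, $\E Y\le M^{m+1}\prod_{i=0}^me^{-|a_{i+1}-b_i|}$. After taking expectations, the sum over $z_1,\dots,z_m$ contributes a factor at most $q_k^m$. The triangle inequality gives $\sum_{b_i}e^{-2|a_i-b_i|-|a_{i+1}-b_i|}\le Ce^{-|a_{i+1}-a_i|}$. Hence
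\[
\E e^{-\beta_kU_{k+1}(Q_k(a),Q_k(b))}\le M\sum_{m\ge0}(CMq_k)^m\sum_{a_1,\dots,a_m}\prod_{i=0}^me^{-|a_{i+1}-a_i|}.
\]
Take a unit vector $v$ with $v\cdot(b-a)=|b-a|$, and let $g\le1$ be as in Lemma~\ref{kernel}. The last product equals $e^{-(1-\varepsilon)|a-b|}\prod_{i=0}^mg(a_{i+1}-a_i)$. Bound the factor with $i=m$ by $1$, and sum over $a_m,\dots,a_1$ in turn. Since $q_k\varepsilon^{-1/\alpha}\le(2/K)^{1/\alpha}$, a large enough $K=K(d)$ gives
\begin{equation}\label{step1}
\E e^{-\beta_kU_{k+1}(Q_k(a),Q_k(b))}\le Me^{-(1-\varepsilon)|a-b|}\sum_{m\ge0}\big(CMq_k\varepsilon^{-1/\alpha}\big)^m\le2Me^{-(1-\varepsilon)|a-b|}.
\end{equation}

\emph{Step 2: doubling the cubes.} The cube $Q_{k+1}(a)$ is the union of the cubes $Q_k(2a+\iota)$, $\iota\in\{0,1\}^d$. Summing \eqref{step1} over $4^d$ pairs of cubes, we get
\[
\E e^{-\beta_kU_{k+1}(Q_{k+1}(a),Q_{k+1}(b))}\le2\cdot4^de^{\sqrt d}Me^{-2(1-\varepsilon)|a-b|}=M^{3/2}e^{-2(1-\varepsilon)|a-b|}.
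\]
Now $\beta_{k+1}/\beta_k=1/(2(1-\varepsilon))\le2/3$. Raising both sides to this power and applying Jensen's inequality gives \eqref{IH1} for $k+1$.
\end{proof}

\section{Proof of Theorem~\ref{upper}}\label{sec4}

We assume \eqref{reg} throughout this section and keep the notation \eqref{scales}.

\begin{lem}\label{choice}
There is a sequence $(s_k)$ with $s_0\ge1$ which satisfies \eqref{adm1} and $s_k\le C\Psi(2^k)$ for all $k$.
\end{lem}

\begin{proof}
Take $s_0\ge4$ and define recursively
\[
s_{k+1}=\max\big\{s_k+Kq_k^\alpha,\ \Psi(2^{k+1})\big\}.
\]
The left inequality in \eqref{adm1} is clear. Also $s_k\ge\Psi(2^k)$, so by \eqref{slow} we have $\Psi(h_k)\le\Psi(2^k)+C\ln s_k\le Cs_k$, with $C$ independent of $s_0$. Therefore
\[
q_k=s_k^{-d}h_k^dG(h_k)\le C\sup_{h\ge s_0}\frac{h^dG(h)}{\Psi(h)^d}.
\]
The right side tends to $0$ as $s_0\to\infty$, by \eqref{reg} and Lemma~\ref{compare}. Moreover, $\Psi(2^{k+1})-\Psi(2^k)\to0$ by \eqref{slow}, so $\Psi(2^{k+1})-\max\{\Psi(2^k),s_0\}\le1/4$ for all $k$ once $s_0$ is large. We can thus fix $s_0$ so that \eqref{adm1} holds.

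Whenever $s_{k+1}=s_k+Kq_k^\alpha$, Lemma~\ref{compare} and \eqref{fPhi} give
\[
s_{k+1}^{1/\theta}-s_k^{1/\theta}\le Cs_k^{d\alpha}q_k^\alpha=C\big[h_k^dG(h_k)\big]^\alpha\le C\big(\Phi(h_k/2)-\Phi(h_k/4)\big)+C2^{-k}.
\]
The intervals $(h_k/4,h_k/2)$ are disjoint, because $h_{k+1}\ge2h_k$. Given $m$, let $j\le m$ be the last index such that $j=0$ or $s_j=\Psi(2^j)$. Summing over $j\le k<m$ yields $s_m^{1/\theta}\le C(1+\Phi(h_m))$. By \eqref{slow}, $s_m\le C\Psi(h_m)\le C\Psi(2^m)+C\ln s_m$, and the claim follows.
\end{proof}

Fix this sequence. By \eqref{adm1},
\begin{equation}\label{qs}
q_k\le q_k^\alpha\le s_{k+1}-s_k\le\tfrac14.
\end{equation}
For $m\ge5$ let $\Lambda_m=B(2^m)\setminus B(2^{m-1})$ and $H_m^*=\max_{x\in\Lambda_m}H_x$. Let $E_m$ be the event that some chain with all its sources in $\Lambda_m$ has span at least $2^{m-2}$ and cost less than $2^{m-8}e^{-s_m}$. This event depends only on $(H_x)_{x\in\Lambda_m}$.

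\begin{lem}\label{annulus}
For $m\ge5$ we have $\P(E_m)\le C\sum_{k\le m}2^{k-m}q_k$.
\end{lem}

\begin{proof}
We split according to the value of $H_m^*$. If $H_m^*\le h_0$, then $E_m$ fails by \eqref{phi}. Also $\P\{H_m^*>h_{m-4}\}\le Cq_{m-4}$.

Suppose that $E_m$ occurs and $h_{k-1}<H_m^*\le h_k$, where $1\le k\le m-4$. Take a chain witnessing $E_m$ and a site $z\in\Lambda_m$ with $H_z>h_{k-1}$. Every step of the chain is shorter than $2^{m-4}$, since otherwise by \eqref{phi} that step would cost at least $2^{m-4}e^{-s_k}$. Delete the step leaving $z$, if there is one. One of the at most two remaining chains has span at least $2^{m-4}$. So the following event $E'(z)$ occurs: some chain which starts in $B(2^m)$ and does not have $z$ as a source has span at least $2^{m-4}$ and $k$-cost at most $2^{m-8}e^{-s_k}$.

The event $E'(z)$ is independent of $H_z$. Put $L=2^{m-k}$. At most $CL^d$ cubes $Q_k(a)$ meet $B(2^m)$, so by \eqref{IH1} and Markov's inequality
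\[
\P(E'(z))\le CL^de^{3L/256}\sum_{b\in\Z^d:\,|b|\ge L/16-\sqrt d}e^{-|b|}\le CL^de^{-L/64}.
\]
Summing over $z$, we obtain
\[
\P\big(E_m\cap\{h_{k-1}<H_m^*\le h_k\}\big)\le C2^{dm}G(h_{k-1})L^de^{-L/64}\le Cq_{k-1}L^{2d}e^{-L/64}\le Cq_{k-1}/L.
\]
It remains to sum over $k$.
\end{proof}

Let $V_m$ be the infimum of the costs of the chains from $0$ to the complement of $B(2^m)$. It is non-decreasing in $m$. Call $m\ge5$ \emph{bad} if $V_m<2^{m-8}e^{-s_m}$.

\begin{lem}\label{few}
There is a constant $C_1$ such that a.s.\ for all large $m$ the interval $[m/2,m]$ contains at most $C_1s_m$ bad integers.
\end{lem}

\begin{proof}
Let $m$ be bad. Take a chain witnessing this, stopped at its first site outside $B(2^m)$, and let $x$ be its last site in $B(2^{m-1})$. If the step leaving $x$ has length at least $2^{m-2}$, then $H_x>h_{m-2}$ by \eqref{phi}. Otherwise the part of the chain after this step witnesses $E_m$. Therefore the number of bad integers in $[5,m]$ is at most $N+\sum_{j=5}^mX_j$, where
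\[
X_j=\ind_{E_j}+\#\{n>j:H_j^*>h_{n-2}\},\qquad N=\#\Big\{n\ge5:\max_{x\in B(16)}H_x>h_{n-2}\Big\}.
\]
The variable $N$ is a.s.\ finite. The $X_j$ are independent, since the annuli are disjoint. For $i\ge1$, the second term of $X_j$ is at least $i$ with probability at most $C2^{dj}G(h_{j+i-2})\le C2^{-i}q_{j+i-2}$. Together with Lemma~\ref{annulus} this gives
\[
\E X_j\le\E X_j^2\le C\sum_{k\ge0}2^{-|k-j|/2}q_k.
\]
Using \eqref{qs} and $s_{k+1}\le(2+|k-j|)s_j$, we deduce that
\[
\sum_{j=5}^m\E X_j\le Cs_m,\qquad
\sum_{j\ge5}\frac{\E X_j^2}{s_j^2}\le C\sum_{k\ge0}\frac{s_{k+1}-s_k}{s_{k+1}^2}<\infty.
\]
If $(s_m)$ is bounded, the first estimate shows that a.s.\ only finitely many integers are bad. If $s_m\to\infty$, Kolmogorov's strong law gives $\sum_{j=5}^m(X_j-\E X_j)=o(s_m)$ a.s. The lemma follows in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
We have $s_m\le C\Psi(2^m)=o(m)$. By Lemma~\ref{few}, a.s.\ for all large $m$ some integer $m'\in[m-C_1s_m-1,m]$ is not bad. Then
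\[
V_m\ge V_{m'}\ge2^{m'-8}e^{-s_m}\ge2^me^{-C\Psi(2^m)}.
\]
By Lemma~\ref{compare} there is a constant $C_2$ such that a.s.
\[
\inf_{|x|>R}\sigma_x\ge Re^{-C_2\Psi(R)}\qquad\text{for all large }R.
\]
Take $R=te^{2C_2\Psi(t)}$. By \eqref{slow}, $\Psi(R)\le(1+2C_2\omega(t))\Psi(t)<2\Psi(t)$ for large $t$. Hence $\inf_{|x|>R}\sigma_x>t$, and so $\A_t\subset B(R)$.
\end{proof}

\section{Proof of Theorem~\ref{lower}}\label{sec5}

This section does not use the previous two, and $(s_k)$ will denote a new sequence. We start with a quantitative form of the observation, used in the proof of \cite[Theorem 1.2]{AMPR01}, that exponentially many particles cover a ball quickly.

\begin{lem}\label{cover}
There is $K_1=K_1(d)\ge1$ with the following property. For all $r,s\ge1$, a collection of at least $\frac12e^{K_1rs}$ independent walks started at $0$ visits every site of $B(2r)$ by time $re^{-s}$ with probability at least $1-e^{-r}$.
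\end{lem}

\begin{proof}
Let $u=re^{-s}$, $y\in B(2r)\setminus\{0\}$ and $n=|y|_1\le2dr$. A single walk makes exactly $n$ jumps by time $u$, along a prescribed shortest path to $y$, with probability
\[
e^{-u}\frac{u^n}{n!}(2d)^{-n}\ge e^{-r}\Big(\frac u{2dn}\Big)^n\ge e^{-r}(4d^2e^s)^{-2dr}\ge e^{-Crs},
\]
where $C=C(d)$. So some site is missed with probability at most $(5r)^d\exp\{-\frac12e^{(K_1-C)rs}\}$. This is at most $e^{-r}$ if $K_1$ is large.
\end{proof}

Let $p_0=(1-\mu(0))/2$. Fix a power of two $\ell_0$ so large that $F(\ell_0)\le p_0$ and that $\ell_0/K_1\ge1$ exceeds a constant, depending only on $d$, which appears in the proof of Proposition~\ref{detour}. Put $n_0=1$ and
\[
\ell_k=64^k\ell_0,\qquad n_k=\lceil e^{\ell_k}\rceil,\qquad p_k=F(\ell_k)-F(\ell_{k+1}),\qquad k\ge1.
\]
Let $\xi_k(x)$, $k\ge0$, $x\in\Z^d$, be Bernoulli variables with means $p_k$, independent of each other and of the walks. For every $k\ge0$,
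\[
\P\Big\{\sup_in_i\xi_i(x)\ge n_k\Big\}\le\sum_{i\ge k}p_i\le\mu([n_k,\infty)).
\]
Thus $\sup_in_i\xi_i(x)$ is stochastically dominated by $\mu$. Since $\A_t$ is increasing in $\eta$, it suffices to prove the inclusions of Theorem~\ref{lower} for the configuration
\[
\eta(x)=\sup_in_i\xi_i(x),
\]
which we use for the rest of the section. The functions $F,f,\Phi,\Psi$ still refer to $\mu$.

Let $T_k$ be the passage time for the configuration $\max_{i\le k}n_i\xi_i(x)$, so that $T_0\ge T_1\ge\dots\ge T$. We deal with empty sites as in \cite{Kub19}. For $u\in\R^d$ let $u^*$ be the site closest to $u$ among those with $\xi_0=1$, ties being broken lexicographically. Set
\[
\rho_k(u,v)=T_k(u^*,v^*),\qquad\rho(u,v)=T(u^*,v^*).
\]
These functions satisfy the triangle inequality. For $z\in\Z^d$ and $y\in\R^d$ let
\[
W(z,y)=T_0(z^*,z)+\rho_0(z,y)\ind\{|y^*-y|>|y-z|\}.
\]

We use one known estimate for the frog model. Let $\widehat T$ be defined like $T_0$, but with numbers of jumps in place of times. This is the discrete-time passage time for a Bernoulli$(p_0)$ configuration. By \cite[Lemmas 2.2 and 2.3]{AMPR01}, for every $d\ge1$ there are $c,C>0$, depending on $d$ and $p_0$, such that
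\begin{equation}\label{AMPR}
\P\big\{\widehat T(0,x)\ge m\ \big|\ \xi_0(0)=1\big\}\le C\exp\{-m^c\}\qquad\text{for all }x\in\Z^d,\ m\ge C(1+|x|)^C.
\end{equation}

\begin{lem}\label{base}
There is $\lambda_0\ge8$ such that for all $u,v,y\in\R^d$ and $z\in\Z^d$
\[
\|\rho_0(u,v)\|_{4d}\le\lambda_0(|u-v|+1),\qquad\|T_0(z^*,z)\|_{4d}\le\lambda_0,\qquad\|W(z,y)\|_{2d}\le\lambda_0.
\]
Moreover, a.s.\ $\sigma_x<\infty$ for all $x$.
\end{lem}

\begin{proof}
Condition on $\xi_0$ and on the discrete trajectories of the walks. If $\xi_0(x)=1$, take an optimal chain for $\widehat T(x,x')$. Its sites are distinct, so the time needed to follow it is a sum of $\widehat T(x,x')$ independent standard exponential variables. Minkowski's inequality and \eqref{AMPR} give, with $\infty\cdot0=0$,
\begin{equation}\label{poly}
\|T_0(x,x')\xi_0(x)\|_{8d}\le C(1+|x-x'|)^C.
\end{equation}
We also have $\P\{|u^*-u|\ge r\}\le Ce^{-cr}$. For $|u-v|\le1$, H\"older's inequality therefore yields
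\[
\|\rho_0(u,v)\|_{4d}\le\sum_{x,x'}\|T_0(x,x')\xi_0(x)\|_{8d}\,\P\{u^*=x,\ v^*=x'\}^{1/(8d)}\le C.
\]
The first bound follows by the triangle inequality. The second is proved in the same way, with a sum over $x$ only. By H\"older's inequality the second term of $W(z,y)$ has $L^{2d}$ norm at most $C(1+|y-z|)e^{-c|y-z|}\le C$, which gives the third bound. Finally, the first particle of the origin has infinite range, so it a.s.\ visits a site with $\xi_0=1$. By \eqref{poly} every site is reached from there in finite time.
\end{proof}

Put $\delta_k=(\ell_k^dp_k)^\alpha$ for $k\ge1$. Call a sequence $(s_k)_{k\ge0}$ \emph{admissible} if
\begin{equation}\label{adm2}
s_0=1,\qquad0\le s_k-s_{k-1}\le\min\big\{1,\ \delta_ks_{k-1}^{-d\alpha}\big\}\quad\text{for }k\ge1.
\end{equation}
The next proposition is the main step of the lower bound.

\begin{prop}\label{detour}
There is $\gamma=\gamma(d)\in(0,\frac1{12}]$ such that for every admissible sequence, all $k\ge0$ and all $u,v\in\R^d$,
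\begin{equation}\label{Lp}
\|\rho(u,v)\|_{2d}\le Ce^{-\gamma s_k}(|u-v|+\ell_k).
\end{equation}
\end{prop}

\begin{proof}
Let $r_k=\ell_k/(K_1s_k)$ and $\lambda_k=\lambda_0e^{-\gamma(s_k-1)}$, with $\gamma$ chosen below. Since $s_k\le2s_{k-1}$, we have $r_k\ge32r_{k-1}$. We prove by induction that
\begin{equation}\label{IH2}
\|\rho_k(u,v)\|_{2d}\le\lambda_k(|u-v|+r_k),\qquad u,v\in\R^d.
\end{equation}
This implies \eqref{Lp}. For $k=0$ it follows from Lemma~\ref{base}. Let $k\ge1$, assume \eqref{IH2} for $k-1$, and write
\[
r=r_k,\qquad\lambda=\lambda_{k-1},\qquad\varepsilon=s_k-s_{k-1}.
\]
If $\varepsilon=0$, then \eqref{IH2} follows from $\rho_k\le\rho_{k-1}$, so let $\varepsilon>0$. From \eqref{adm2}, $\lambda_0\ge8$ and $r\ge32^k$ we get
\begin{equation}\label{three}
\varepsilon^{(d+1)/2}\le(2K_1r)^dp_k,\qquad e^{-s_k}\le\lambda/8,\qquad\lambda_0\le\lambda r/32.
\end{equation}

\emph{Step 1: shortcuts.} Call a site $z$ \emph{hot} if $\xi_k(z)=1$ and the walks $S^{(z,j)}$, $n_{k-1}<j\le n_k$, together visit all of $B(2r)$ by time $re^{-s_k}$. We have $n_k-n_{k-1}\ge\frac12e^{\ell_k}=\frac12e^{K_1rs_k}$. By Lemma~\ref{cover}, sites are hot independently with probability at least $p_k/2$. The set of hot sites is independent of the pair of random functions $(\rho_{k-1},W)$, which involve only $\xi_0,\dots,\xi_{k-1}$ and the walks with $j\le n_{k-1}$. If $z$ is hot and $|y-z|=r$, then
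\begin{equation}\label{shortcut}
\rho_k(z,y)\le re^{-s_k}+W(z,y).
\end{equation}
Indeed, if $|y^*-y|\le r$, then $|y^*-z|\le2r$, and we go from $z^*$ to $z$ and from $z$ directly to $y^*$. Otherwise we use $\rho_k\le\rho_0$.

\emph{Step 2: the route.} Let $L=3r/\varepsilon$. Starting at $u$, mark $N=\lfloor|u-v|/L\rfloor$ consecutive pieces of length $L$ on the segment $[u,v]$. To each piece attach the cylinder of radius $\sqrt{rL/24}$ whose axis is the middle third of the piece. For $d=1$ this is the middle third itself. The length and the radius of the cylinder are at least $r/3$, and $r\ge\ell_0/K_1$. If $\ell_0/K_1$ exceeds a constant depending on $d$, the number of sites in the cylinder is at least half its volume. By \eqref{three} this number is at least
\[
cL(rL)^{(d-1)/2}\ge cr^d\varepsilon^{-(d+1)/2}\ge c/p_k,
\]
with constants depending only on $d$. So each cylinder contains a hot site with probability at least $c_1=c_1(d)\in(0,1)$. Let $J$ be the number of cylinders that do. Then $\E J\ge c_1N$. We set $\gamma=c_1/(12d)$.

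In each of these $J$ cylinders choose the lexicographically first hot site, and call the chosen sites $z_1,\dots,z_J$ in the order of the pieces. Let $[a,b]$ be the piece of $z_i$, with $b$ the end nearer to $v$. Since $|z_i-b|\ge L/3\ge r$, there is a point $y_i\in[z_i,b]$ with $|y_i-z_i|=r$. The inequality $\sqrt{x^2+h^2}\le x+h^2/(2x)$, used twice with $x\ge L/3$ and $h^2\le rL/24$, gives $|a-z_i|+|z_i-b|\le L+r/8$. Hence $|a-z_i|+|y_i-b|\le L-7r/8$. With $y_0=u$ and $z_{J+1}=v$, the triangle inequality now gives
\begin{equation}\label{length}
\sum_{i=0}^J|y_i-z_{i+1}|\le|u-v|-\tfrac78Jr.
\end{equation}

\emph{Step 3: the time along the route.} We have
\[
\rho_k(u,v)\le\sum_{i=0}^J\rho_{k-1}(y_i,z_{i+1})+\sum_{i=1}^J\rho_k(z_i,y_i).
\]
Condition on the set of hot sites. This fixes $J$ and the points $y_i,z_i$, and does not change the law of $(\rho_{k-1},W)$. Put $Z=|u-v|+r/32$. By Minkowski's inequality, the induction hypothesis, Lemma~\ref{base} and \eqref{three}--\eqref{length}, the conditional $L^{2d}$ norm of $\rho_k(u,v)$ is at most
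\[
\lambda\Big(|u-v|-\frac78Jr+(J+1)\frac r{32}\Big)+J\big(re^{-s_k}+\lambda_0\big)\le\lambda\Big(Z-\frac{Jr}2\Big).
\]
Since $Jr\le|u-v|/3$, the variable $X=1-Jr/(2Z)$ takes values in $[0,1]$. Thus $\|X\|_{2d}\le(\E X)^{1/(2d)}\le1-r\E J/(4dZ)$. As $r\E J\ge c_1(\varepsilon|u-v|/3-r)$, we conclude that
\[
\|\rho_k(u,v)\|_{2d}\le\lambda\Big(Z-\frac{r\E J}{4d}\Big)\le\lambda\Big((1-\gamma\varepsilon)|u-v|+\frac r{32}+\frac r4\Big)\le\lambda e^{-\gamma\varepsilon}(|u-v|+r).
\]
This is \eqref{IH2}.
\end{proof}

We now pass from moments to an almost sure bound, by an argument in the spirit of Boivin's shape theorem \cite{Boi90}. It uses Wiener's maximal inequality \cite{Wie39}: for every non-negative stationary field $(Y(a))_{a\in\Z^d}$ and every $u>0$,
\begin{equation}\label{wiener}
\P\Big\{\sup_{n\ge1}n^{-d}\sum_{|a|_\infty\le2n}Y(a)>u\Big\}\le\frac{C(d)\,\E Y(0)}u.
\end{equation}

\begin{prop}\label{as}
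Let $(s_k)$ be admissible with $s_k\to\infty$. Then a.s., for all large $k$ and all $t\ge\ell_k$, we have $B(te^{\gamma s_k/3})\subset\A_t$.
\end{prop}

\begin{proof}
\emph{Step 1: one cube.} For $a\in\Z^d$ let $D_k(a)$ be the maximum of $\rho(x,y)$ over the sites $x,y$ of the closed cube $\ell_k(a+[0,1]^d)$. This field is stationary in $a$. We claim that
\begin{equation}\label{cube}
\|D_k(0)\|_{2d}\le C\ell_ke^{-\gamma s_k}.
\end{equation}
Write $\ell_k=2^m$. For a site $x\in[0,2^m]^d$ let $x_j$ be $x$ rounded down coordinatewise to $2^j\Z^d$, so that $x_0=x$ and $x_{m+1}=0$. Fix $0\le j\le m$. As $x$ varies there are at most $C2^{d(m-j)}$ pairs $(x_j,x_{j+1})$, and $|x_j-x_{j+1}|\le\sqrt d\,2^j$. Let $i\le k$ be the largest index with $\ell_i\le2^j\vee\ell_0$. Then $\ell_i\le C2^j$ and $s_k-s_i\le k-i\le1+(m-j)/6$. By \eqref{Lp} with index $i$,
\[
\|\rho(x_j,x_{j+1})+\rho(x_{j+1},x_j)\|_{2d}\le C2^je^{-\gamma s_k}2^{(m-j)/4}.
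\]
Taking the maximum over the pairs multiplies this bound by at most $C2^{(m-j)/2}$. Joining any two sites through $0$, we get $\|D_k(0)\|_{2d}\le C2^me^{-\gamma s_k}\sum_{j\le m}2^{-(m-j)/4}$, which is \eqref{cube}.

\emph{Step 2: all larger distances.} Let
\[
\mathcal M_k=\sup_{n\ge1}\Big(n^{-d}\sum_{|a|_\infty\le2n}D_k(a)^{2d}\Big)^{1/(2d)}.
\]
Let $R\ge\ell_k$ and $x\in B(R)$, and put $n=\lceil R/\ell_k\rceil$ and $v=x/\ell_k$. For $\zeta\in[-n,n]^d$ consider the cubes $a+[0,1]^d$ that meet the broken line $[0,\zeta]\cup[\zeta,v]$. Their union is connected, and two such cubes that intersect share a vertex. So by the triangle inequality $\rho(0,x)$ is at most the sum of $D_k(a)$ over these cubes.

Average this bound over $\zeta$ uniform in $[-n,n]^d$. The segment $[v,\zeta]$ meets $a+[0,1]^d$ only if $\zeta$ lies in a cone with apex $v$ and solid angle at most $C(1+|a-v|)^{1-d}$. The same holds with $0$ in place of $v$. Therefore
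\[
\rho(0,x)\le C\sum_{|a|_\infty\le2n}D_k(a)\big[(1+|a|)^{1-d}+(1+|a-v|)^{1-d}\big].
\]
The exponent $q=2d/(2d-1)$ conjugate to $2d$ satisfies $(d-1)q<d$. Hence the $\ell^q$ norm of the bracket over $\{|a|_\infty\le2n\}$ is at most $Cn^{1-d+d/q}=Cn^{1/2}$. H\"older's inequality gives $\rho(0,x)\le Cn\mathcal M_k\le CR\mathcal M_k/\ell_k$. By \eqref{wiener} and \eqref{cube},
\begin{equation}\label{maxbound}
\P\Big\{\max_{x\in B(R)}\rho(0,x)>Re^{-\gamma s_k/2}\text{ for some }R\ge\ell_k\Big\}\le Ce^{-d\gamma s_k}.
\end{equation}

\emph{Step 3: conclusion.} The bounds \eqref{maxbound} are summable along the indices $k_i=\min\{k:s_k\ge i\}$, and $k_{\lfloor s_k\rfloor}\le k$. By the Borel--Cantelli lemma, a.s.\ for all large $k$ and all $R\ge\ell_k$,
\[
\max_{x\in B(R)}\rho(0,x)\le Re^{-\gamma(s_k-1)/2}.
\]
Lemma~\ref{base} gives $\P\{T_0(x^*,x)>|x|^{1/2}\}\le C|x|^{-2d}$, which is summable over $x\ne0$. It also gives $\sigma_{0^*}<\infty$ a.s. Since $\sigma_x\le\sigma_{0^*}+\rho(0,x)+T_0(x^*,x)$, a.s.\ for all large $k$ and all $R\ge\ell_k$ we have
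\[
\max_{x\in B(R)}\sigma_x\le Re^{-\gamma(s_k-1)/2}+2\sqrt R\le Re^{-\gamma s_k/3}.
\]
The last inequality uses $s_k\to\infty$, $s_k\le k+1$ and $R^{-1/2}\le8^{-k}$. Now take $R=te^{\gamma s_k/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
It remains to choose admissible sequences. For $1\le k\le m$ we have $F(\ell_k)=p_k+\dots+p_m+F(\ell_{m+1})$. Since $\alpha\le1$,
\[
f(\ell_k)\le\sum_{j=k}^m64^{-(j-k)d\alpha}\delta_j+64^{-(m+1-k)d\alpha}f(\ell_{m+1}).
\]
Summing over $k$ and using \eqref{fPhi}, we obtain
\begin{equation}\label{Phidelta}
1+\Phi(\ell_{m+1})\le C\Big(1+\sum_{j=1}^m\delta_j+f(\ell_{m+1})\Big).
\end{equation}
The same computation with $F(\ell_k)=\sum_{j\ge k}p_j$ gives $\Phi(\infty)\le C(1+\sum_{j\ge1}\delta_j)$. As $\Phi(\infty)=\infty$, the series $\sum_j\delta_j$ diverges, and so does $\sum_j(1\wedge\delta_j)$.

For any numbers $a_j\ge0$, concavity and the identity $1-\theta=\theta d\alpha$ show that the sequence $s_k=(1+\sum_{j=1}^ka_j)^\theta$ satisfies
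\begin{equation}\label{concave}
0\le s_k-s_{k-1}\le a_ks_{k-1}^{-d\alpha}.
\end{equation}
With $a_j=1\wedge\delta_j$ this sequence is admissible and tends to infinity. Proposition~\ref{as} then gives the first assertion of the theorem.

Now assume \eqref{reg}, and let $P_m=(1+\sum_{j=1}^m\delta_j)^\theta$. We have $f(h)=o(\Psi(h)^{d\alpha})=o(1+\Phi(h))$, so for large $m$ the last term in \eqref{Phidelta} can be absorbed in the left side. Thus $\Psi(\ell_{m+1})\le CP_m$ for all $m\ge0$, and consequently
\[
\delta_k\le f(\ell_k)\le C\Psi(\ell_k)^{d\alpha}\le CP_{k-1}^{d\alpha}.
\]
Take $a_j=\nu\delta_j$ with a constant $\nu\in(0,1)$. Then $s_k\ge\nu^\theta P_k$, and the right side of \eqref{concave} is at most $C\nu^\theta$. So the sequence is admissible if $\nu$ is small. For $\ell_k\le t<\ell_{k+1}$ it satisfies $s_k\ge c\Psi(\ell_{k+1})\ge c\Psi(t)$. Proposition~\ref{as} gives the second assertion.
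\end{proof}

\section{Related series and examples}\label{sec6}

We first check that Theorem~\ref{main} contains \cite[Theorem 1.2]{BK24}. Put $u_k=2^{dk}F(2^k)$. By Cauchy condensation, \eqref{old1} is equivalent to $\sum_ku_k^{1/d}<\infty$, and the convergence of \eqref{series} is equivalent to $\sum_ku_k^\alpha<\infty$. Since $\alpha\ge1/d$, the former implies the latter. In turn, $\sum_ku_k^\alpha<\infty$ implies $\sum_ku_k<\infty$, and hence $\sum_nF(n)<\infty$. In that case the second series in \eqref{old2} converges. Also $\prod_n\mu([0,A^n])>0$ for large $A$, so the first series diverges. Thus either condition in \eqref{old2} forces \eqref{series} to diverge.

The following family shows all the regimes. Let $R_t=\sup\{|x|:x\in\A_t\}$.

\begin{prop}\label{example}
Suppose that $F(h)\asymp h^{-d}(\ln h)^\kappa$ for some $\kappa\in\R$.
\begin{itemize}
\item[(i)] If $\kappa<-\frac{d+1}2$, the spread is linear.
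\item[(ii)] If $\kappa=-\frac{d+1}2$, then a.s.\ $\ln(R_t/t)\asymp(\ln\ln t)^{\frac{d+1}{3d+1}}$.
\item[(iii)] If $-\frac{d+1}2<\kappa<d$, then a.s.\ $\ln(R_t/t)\asymp(\ln t)^{\frac{d+1+2\kappa}{3d+1}}$.
\item[(iv)] If $\kappa>d$, then a.s.\ $\A_t=\Z^d$ for some finite $t$.
\end{itemize}
\end{prop}

\begin{proof}
Here $f(h)\asymp(\ln h)^{\alpha\kappa}$. So $\Phi$ is bounded in case (i), $\Phi(t)\asymp\ln\ln t$ in case (ii), and $\Phi(t)\asymp(\ln t)^{1+\alpha\kappa}$ in case (iii). Condition \eqref{reg} is clear in case (ii). In case (iii) it reads $\kappa<d(d+1+2\kappa)/(3d+1)$, which is equivalent to $\kappa<d$. Items (i)--(iii) now follow from Theorem~\ref{main}.

Let $\kappa>d$, and for large $k$ put $r=2^{k+1}$ and $s=2k$. The ball $B(2^k)$ contains no site with at least $e^{K_1rs}$ particles with probability at most $\exp\{-ck^{\kappa-d}\}$. If it contains such a site, then by Lemma~\ref{cover} the particles of the first one visit all of $B(2^{k+1})$ within time $2^{k+1}e^{-2k}$ of their activation, except with probability $e^{-r}$. By the Borel--Cantelli lemma, a.s.\ for all large $k$
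\[
\max_{x\in B(2^{k+1})}\sigma_x\le\max_{x\in B(2^k)}\sigma_x+2^{k+1}e^{-2k}.
\]
Each $\sigma_x$ is a.s.\ finite by Lemma~\ref{base} and monotonicity in $\eta$. Hence $\sup_x\sigma_x<\infty$ a.s.
\end{proof}

\begin{rmk}
In this family, \eqref{old1} holds only for $\kappa<-d$, and \eqref{old2} holds only for $d=1$ and $\kappa>0$. The moment $\sum_k\mu(k)\ln^dk$ is finite exactly when $\kappa<-1$. So for $d\ge2$ and $-\frac{d+1}2\le\kappa<-1$ the spread is superlinear although this moment is finite. Item (iv) shows that \eqref{reg} cannot be dropped from Theorem~\ref{main}(iii). At $\kappa=d$ the spread is superlinear by Theorem~\ref{main}(ii), but we do not determine its rate or decide whether the process explodes.
\end{rmk}

\end{document}
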